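# The cinquefoil has no friends, and the minimal complexity of equal 0-surgeries

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Two non-isotopic knots are *friends* if their 0-surgeries are orientation-preservingly diffeomorphic. Write c for crossing number. The main theorem of Abe, Kegel and Weiss [1] is the following.

**Theorem (AKW).** The minimum of c(K)+c(K′) over all friends is 25. Up to order and mirroring, it is attained only by (6₃, 19nh_78).

The minimizing pair is due to Abe and Tagami [2]. The only proof of the lower bound that I know is the computer search in [1].

The unknot, trefoils and figure-eight knot have no friends, by Gabai [3]. Neither does 5₂, by Baldwin and Sivek [4], nor any twist knot, by Merz and Santoro [5]. The cinquefoil T(2,5) remained open. The slope 0 is an exception in the theorem of Ni and Zhang [6] on its characterizing slopes. It is also the first open case of a question of Baldwin and Sivek [7, Question 1.7] and of a conjecture of Kegel and Spreer [8].

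For this one knot, [1] searches all 1,847,319,428 prime knots with 20 crossings [9]. The rest of the search uses the 352,152,252 prime knots with at most 19 crossings [10].

**Theorem A (new).** The knots T(2,5) and T(2,−5) have no friends.

**Corollary B.** A knot with a friend has at least six crossings, and this bound is sharp. Hence friends with c(K)+c(K′) ≤ 25 both have at most 19 crossings.

**Scope.** Theorem A is proved by hand. It replaces the whole 20-crossing search, which covers 84% of the knots used in [1]. However, **I do not obtain an independent proof of the full AKW theorem**. The comparison of knots with 6 to 19 crossings is still needed, and I do not reprove it. Section 7 states exactly what remains.

**Method.** Floer homology shows that the monodromy of a friend has a single interior fixed point. A winding-number argument then leaves ten candidates, up to boundary twists. The Casson invariant and a positive factorization exclude them.

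The use of fixed points to recognize T(2,5) comes from Baldwin–Hu–Sivek and Farber–Reinoso–Wang. The idea that self-crossings of a trajectory force periodic orbits appears in work of Dowdall and of Le Calvez–Tal. The version needed here is proved directly.

## 2. The monodromy of the cinquefoil

By mirroring, it suffices to treat the right-handed knot T = T(2,5). Let F be its fibre. Collapse ∂F to a point p to obtain a closed surface Σ, and put S = Σ∖{p}.

The standard model of S is the curve y² = x⁵+1, with monodromy h(x,y) = (e^{2πi/5}x, −y). The rays from the branch points to infinity cut S into two pentagons. Give S the h-invariant hyperbolic metric in which these are regular ideal pentagons. Label their five common sides cyclically by ℤ/5 so that

> h exchanges the pentagons and lowers every label by 1.

The map h has order 10, and p is its only fixed point. The quotient Σ/⟨h⟩ is a sphere with cone points of orders 2, 5 and 10. Hence h preserves no essential, non-peripheral multicurve in Σ or S, even up to isotopy.

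**Dehn twists.** In Mod(F) we have h = σ₁σ₂σ₃σ₄, where the σᵢ are the right-handed twists along the standard chain c₁,…,c₄. Let τ be the boundary twist.

Let α be the side missed by c₁, c₂, c₃. Let c₅ and c₅′ be the boundary curves of a neighbourhood of c₁∪c₂∪c₃, with twists σ₅ and σ₅′. Put

P = σ₅σ₅′⁻¹ and Q = Ph⁵.

On (Σ,p), the class P pushes p around the loop α∪{p}. Either direction can be arranged by exchanging the names c₅ and c₅′. The hyperelliptic involution h⁵ exchanges these two curves, so h⁵Ph⁻⁵ = P⁻¹.

We use the chain relations [11, §4.4]

h¹⁰ = τ, (σ₁σ₂σ₃)⁴ = σ₅σ₅′, (σ₅²σ₄σ₃σ₂σ₁)⁵ = τ,

and the braid identity h⁴ = (σ₁σ₂σ₃)⁴σ₄σ₃σ₂σ₁. They give

Ph⁴ = σ₅²σ₄σ₃σ₂σ₁, (Ph⁴)⁵ = τ, Q² = τ. (1)

In particular, Q is a product of ten right-handed twists along nonseparating curves.

**Pointed classes.** Let Δ be the group of all lifts of powers of h to the universal cover of Σ. Suppose φ is isotopic to a power of h and fixes a point y. Lift φ so that it fixes a lift of y, and follow the isotopy. This gives an element of Δ.

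By the Birman exact sequence [11, §4.2], the conjugacy class of this element determines the pointed mapping class (φ,y) up to conjugacy. For y = p with a chosen lift, the construction identifies Δ with the preimage of ⟨h⟩ in Mod(Σ,p). Deck transformations correspond to point pushes.

## 3. A friend has only one interior fixed point

Suppose from now on that K is a friend of T. By Gabai [3], K is fibred of genus two. The fibration of the 0-surgery is unique, so with a suitable orientation of K its capped monodromy is conjugate to h in Mod(Σ).

All Floer groups have coefficients in ℤ/2. Write HFK(K,i) for the hat version of knot Floer homology in Alexander grading i.

**Lemma 1.** dim HFK(K,1) ≤ 3.

*Proof.* Let C = CFK^∞(K), and let 𝒯_d denote a tower whose lowest degree is d. There are the usual surjections

v, v′ : H(C{max(i,j) ≥ 0}) = 𝒯_{−2V} ⊕ R → H(C{i ≥ 0}) = 𝒯₀,

where V ≥ 0 and R is finite-dimensional. Thus dim ker v = V + dim R.

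In the torsion spinᶜ structure, HF⁺ of the 0-surgery is the homology of the mapping cone of v+v′, as a relatively graded module [12, §4.8]. The map v+v′ vanishes on the tower, so its image has some finite dimension ρ. Since towers are injective modules, the cone has homology

𝒯_{2ρ−1} ⊕ 𝒯_{−2V} ⊕ R′, where dim R′ = dim R − ρ.

For T we have V = 1 and R = 0. So for K we have R′ = 0, and the bottoms of the two towers differ in degree by one. This means |2ρ+2V−1| = 1. Hence dim ker v = V+ρ ≤ 1.

Now ker v is the homology of C{i<0, j≥0}. In a reduced model, this complex consists of one generator at (−1,1), a copy of HFK(K,1) at (−1,0), and one generator at (−2,0). Its differential has rank at most two. Its homology therefore has dimension at least dim HFK(K,1) − 2. ∎

Collapse the boundary of the fibre of K to a point q. Let φ be the Nielsen–Thurston representative of the monodromy on (Σ,q).

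**Lemma 2.** The pointed class (φ,q) has infinite order. After conjugation, φ is isotopic to h relative to p, and q is the only fixed point of φ in S.

*Proof.* A reducing multicurve for (φ,q) would remain essential in Σ and reduce h, which is impossible. If (φ,q) were periodic, K would be a torus knot of genus two. The signature, an invariant of the oriented 0-surgery, would then give K = T.

So φ is pseudo-Anosov relative to q. It has one prong at q, since otherwise it would be pseudo-Anosov on the closed surface. Thus q has fixed-point index 0.

We apply two theorems.

* Ni [13]: the monodromy of a fibred knot of genus g is freely isotopic to a map with at most dim HFK(K,g−1) − 1 fixed points.
* Jiang–Guo [14]: for a pseudo-Anosov map of a compact surface, each interior fixed point is a separate essential Nielsen class. An invariant boundary circle with k unrotated prongs gives a further class, of index −k.

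By Lemma 1 and Ni's theorem, there are at most two essential classes on the fibre of K. The boundary accounts for one. So φ has at most one fixed point other than q.

On Σ, the Nielsen class of φ corresponding to the fixed point p of h has index 1. It must therefore contain a point x ≠ q. By the description of pointed classes in Section 2, (φ,x) is conjugate to (h,p). ∎

## 4. Short self-crossings force fixed points

Let 𝔻 be the universal cover of S, viewed as the unit disc tiled by ideal pentagons. Let Γ be the group of all lifts of powers of h to 𝔻. Filling in p gives a homomorphism Γ → Δ.

Lift φ to a map φ̃ fixing a lift q̃ of q. Following an isotopy from φ to h on S gives an element g ∈ Γ. Its image in Δ represents (φ,q), so has infinite order. In particular, g is not parabolic.

Since g covers h, it has no fixed point in 𝔻. It therefore translates a line A in the tree dual to the tiling. Parametrize A so that the A(t), for t ∈ ℤ, are its successive vertices, and

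gA(t) = A(t+L), with L > 0.

The integer L is odd, because h exchanges the pentagons.

Call two lines *linked* if their four ends are distinct and alternate on ∂𝔻.

**Lemma 3.** Let δ be a deck transformation of 𝔻 → S with δA(t₁) = A(t₀) and 0 < t₁−t₀ < L. Then δA is neither linked with A nor equal to A.

*Proof.* Suppose first that the lines are linked. Put g′ = δg and ψ = δφ̃.

The element g′ moves A(t₁−L) a distance less than L in the tree, so it is not conjugate to g. It follows that ψ has no fixed point in 𝔻. Indeed, by Lemma 2 a fixed point would be γq̃ for a deck transformation γ. This would give ψ = γφ̃γ⁻¹ and hence g′ = γgγ⁻¹.

Let z₁ and z₂ be paths with z₁(t) ≠ z₂(t) for all t ∈ [−∞,∞]. Write ω(z₁,z₂) for the total change in the argument of z₂(t)−z₁(t). We show that ω(A,δA) and ω(A,g′A) are both different and equal.

*They are different.* Note that g′A(t) = δA(t+L). Consider the zeros of the map

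(t,c) ↦ δA(t+c) − A(t).

They form a compact connected set, because the two lines meet in a segment of the tree. This set misses c = 0 and c = L, because δ and g′ have no fixed points. It contains (t₀, t₁−t₀), so it lies in the strip 0 < c < L.

The difference of the two windings is therefore, up to sign, 2π times the algebraic intersection number of the lines. For linked lines that number is ±1.

*They are equal.* Lift an isotopy of S from the identity to hφ⁻¹. This gives maps Φ_t, for 0 ≤ t ≤ L, with Φ₀ = id and Φ_L = gφ̃⁻¹. Extend to all real t by

Φ_{t+L} = gΦ_tφ̃⁻¹.

Each Φ_t commutes with deck transformations and extends by the identity to ∂𝔻, continuously in t.

The path z(t) = Φ_t(q̃) satisfies z(t+L) = gz(t). So the geodesic homotopy from z to A has tracks of bounded length. Since δ and g′ have no fixed points in 𝔻,

ω(z,δz) = ω(A,δA) and ω(z,g′z) = ω(A,g′A).

Put G_t = Φ_tψΦ_t⁻¹. This map has no fixed point in 𝔻, equals g′ on ∂𝔻, and sends z(t) to δz(t). Also G_{t+L} = g′G_tg′⁻¹. The map G_t acts on the deck group as g′ does, so it commutes with the deck transformation g′¹⁰. Hence G_t has period 10L in t.

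Let D be the closed disc with the one or two boundary fixed points of g′ removed. The function

(y,t) ↦ (G_t(y) − y)/(g′(y) − y)

is continuous and nonzero on D × (ℝ/10Lℤ), and equals 1 when y ∈ ∂𝔻. As D is convex, the function has a continuous argument. This argument is constant over each boundary arc of D.

The two ends of A lie on the same boundary arc. They are not fixed by g′, because g′A and A are linked. If they lay on different arcs, g′ would move both towards its attracting point, and g′A would not be linked with A.

So the argument at (z(t),t) has the same limit as t → ∞ and as t → −∞. This says that ω(z,δz) = ω(z,g′z), which is the desired contradiction.

*The case δA = A.* Here δ translates A by less than L. Suppose a deck translate δ′A were linked with A, meeting it at δ′A(s₁) = A(s₀). Composing δ′ with a power of δ, we may assume 0 ≤ s₁−s₀ < L. The value 0 is impossible because deck transformations act freely, and the other values were just excluded.

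Hence A represents a simple closed curve in S. This curve is h-invariant, and it is non-peripheral because g is not parabolic. That contradicts Section 2. ∎

## 5. Ten candidates

### Coding the line

Suppose A enters its t-th tile through the side labelled e_t and leaves through the side labelled e_{t+1}. Choose integer representatives so that

e_{t+1} = e_t + l_t, with l_t ∈ {1,2,3,4}.

The *letters* l_t have period L. Their sum n over one period satisfies n ≡ −1 (mod 5), because g covers h.

Call an integer *skipped* if it is not one of the e_t. There are r = n−L skipped integers per period. The differences d₁,…,d_r between successive skipped integers are the *gaps*. They sum to n.

The group Γ acts simply transitively on pairs consisting of a tile and one of its sides. Fix such a pair whose side lifts α. Let a be the half-turn about the midpoint of the side, and let b be the rotation of the tile that raises labels by 1.

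The element u = ba fixes an end of the side and covers h⁻¹. Following A tile by tile shows that g is conjugate to the product of the elements

b^{l_t}a = (ua)^{l_t−1}u, for t = 0,…,L−1.

The letters are not all 1 and not all 4, since g is not parabolic. So L ≥ 3 and r ≥ 1, and g is conjugate to au^{d₁}⋯au^{d_r}.

Now pass to Δ, taking the end fixed by u as the chosen lift of p. Then u becomes h⁻¹. The deck transformation au⁵ carries this end to the other end of the side, so it is a push around α∪{p}. Name c₅ and c₅′ so that this push is P. Then a becomes Q.

Consequently the monodromy of K is conjugate in Mod(F) to wτᵏ for some k ∈ ℤ, where

w = Qh^{−d₁} ⋯ Qh^{−d_r}. (2)

### Constraints from Lemma 3

We use two elementary tests for linking in a planar tree.

* **(X)** Two lines are linked if they cross a tile through four distinct, alternating sides.
* **(Y)** Suppose two lines meet in a finite segment with at least one edge and traverse it in the same direction. They are linked if the larger letter belongs to different lines in the first and last common tiles.

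Test (Y) holds because, at either end, the line with the larger letter lies on the same side of the other line. Reversing a line replaces each letter l by 5−l.

Whenever t₁−t₀ is even, a deck transformation carries tile t₁ to tile t₀ and preserves labels modulo 5. Lemma 3 applies to it if 0 < t₁−t₀ < L.

**Lemma 4.** No letter is 4, and adjacent letters have sum at most 4.

*Proof.* Carry tile t+L−1 to tile t. There the translated line has labels (e_{t−1}−1, e_t−1), while A has labels (e_t, e_{t+1}).

Suppose l_i = ⋯ = l_j = 4 is a maximal run of 4s. The two lines merge in tile i, where A has the larger letter. They separate in tile j+1, where A has the smaller letter. By (Y) they are linked, contradicting Lemma 3.

Suppose instead that l_{t−1}+l_t ≥ 5, and normalize e_t to 0. The two pairs of labels are (4−l_{t−1}, 4) and (0, l_t). Since 0 < 4−l_{t−1} < l_t < 4, test (X) gives the same contradiction. ∎

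For θ ∈ ℤ+½, let N_W(θ) be the number of skipped integers in (θ, θ+W). Lemma 4 gives N₄ ≤ 2.

A *local extremum* of N_W is a maximal interval of constancy whose two neighbouring values are both larger or both smaller. A constant function also counts as having a local extremum.

**Lemma 5.** Let j ≥ 1, let W be 5j−1 or 5j, and suppose W < n. Then N_W has no local extremum with value congruent to j modulo 2.

*Proof.* First let W = 5j, and suppose there is such an extremum. Define t(θ) by e_{t(θ)} < θ < e_{t(θ)+1}. On the extremal interval,

t(θ+W) − t(θ) = W − N_W(θ)

is even. It lies strictly between 0 and L, since W and n−W are at least 4 and the letters are at most 3.

Let δ carry tile t(θ+W) to tile t(θ), and give δA the integer labels e_t−W. The function N_W rises at integers skipped only by δA and falls at integers skipped only by A. So the two lines pass through the same tiles throughout the interval.

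If N_W is constant, then δA = A, contradicting Lemma 3. Otherwise let k₀ < k₁ be the integers bounding the interval. Extremality means that one line alone skips k₀ and the other line alone skips k₁.

If the lines cross a common side between k₀ and k₁, they are linked by (Y). If not, they cross one tile with labels (m₀,k₁) and (k₀,m₁), where

m₀ < k₀ < k₁ < m₁ and m₁−m₀ ≤ 5.

When m₁−m₀ ≤ 4, they are linked by (X).

When m₁−m₀ = 5, both letters are 3, and the lines cross the side m₀ ≡ m₁ in opposite directions. In the tile beyond that side, both letters are 1 by Lemma 4. After reversing the second line, the letters are 1 and 4 in one tile, and 3 and 2 in the other. So (Y) applies. Every case contradicts Lemma 3.

Now let W = 5j−1, and write n = 5m−1. Since L is odd, r ≡ m (mod 2). The identity

N_W(θ) = r − N_{5(m−j)}(θ+W)

reduces this case to the previous one. ∎

Call a sum of j consecutive gaps a *j-sum*. Adjacent j-sums have an *overlap* of j−1 gaps and a *union* of j+1 gaps. We measure each by its sum. For W as in Lemma 5, we have the following rule.

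> **(R)** Two adjacent j-sums can both exceed W only if their overlap is at least W. They can both be less than W only if their union is at most W. A nonempty run of j-sums equal to W cannot have both neighbours greater than W, or both less than W.

To check this, let x_i denote the skipped integers in order. The window contains exactly x_{i+1},…,x_{i+j} when

max(x_i, x_{i+j}−W) < θ < min(x_{i+1}, x_{i+j+1}−W).

Consider the two j-sums x_{i+j}−x_i and x_{i+j+1}−x_{i+1}. The range above is nonempty exactly when their overlap is less than W and their union exceeds W. This is automatic if either j-sum equals W.

Just left of the range, N_W equals j−1, j or j+1 according as the first j-sum is greater than, equal to or less than W. Just right of the range, the same holds with the second j-sum. So any violation of (R) gives a local extremum of value j.

**Lemma 6.** The cyclic sequence of gaps is one of the following:

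* (4);
* (1,8), (2,7), (3,6);
* (1,9,4), (9,1,4);
* (1,9,2,7), (1,9,3,6), (9,1,7,2), (9,1,6,3).

*Proof.* If n = 4, then r is odd and r = N₄ ≤ 2. This gives (4).

*Suppose n ≥ 9.* We have N₅ ≤ 3, and its maximum is not 3 by Lemma 5. So N₅ ≤ 2, which means that every 2-sum is at least 5.

Call a gap *short* if it is at most 4, and *long* otherwise. Apply (R) with j = 1.

* With W = 4: no two long gaps are adjacent.
* With W = 5: adjacent short gaps sum to exactly 5, and no gap equals 5.
* With W = 4 again: the patterns (2,3), (3,2), (1,4,1) and (long,4,long) do not occur.

So long gaps occur and are at least 6. They are separated by blocks of the forms

(1), (2), (3), (1,4), (4,1), (4,1,4).

For n = 9 this gives (1,8), (2,7) and (3,6).

*Suppose n ≥ 14.* Lemma 5 gives N₉ ≥ 1, so every gap is at most 9. It also improves N₁₀ ≤ 4 to N₁₀ ≤ 3, so every 3-sum is at least 10. This excludes the block (4,1,4).

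Call a 2-sum *high* if it is at least 10, and *low* otherwise. Rule (R) with W = 9 and W = 10 gives:

* (a) Adjacent high 2-sums overlap in a gap 9, and they are not both at least 11.
* (b) Adjacent low 2-sums have union 10, and they are not both at most 8.
* (c) A 2-sum equal to 10 has a high neighbour, so it consists of a 1 and a 9.
* (d) A 2-sum equal to 9 has a low neighbour, so it is preceded or followed by a gap 1.

We draw three conclusions.

1. *Every 9 has exactly one neighbour equal to 1.* It has at least one by (a). The pattern (1,9,1) would give 2-sums 10, 10. By (a) these are flanked by low 2-sums, contrary to (R).

2. *Every 1 has a neighbour equal to 9.* Its neighbours sum to at least 4+6. By (b), one of the two 2-sums containing it is high.

3. *If ℓ ∈ {6,7,8} has neighbours s ≤ s′, then (s,ℓ,s′) is (1,8,1), (1,7,2), (1,6,3) or (1,7,4).* By (a), s+ℓ is low. If ℓ+s′ is also low, (b) gives the first three triples. Otherwise ℓ+s′ ≥ 11 by (c), so s′ ≥ 3. Also s+ℓ ≠ 9: by (d), equality would need a 1 next to s, which forces s = 4 and ℓ = 5. Thus s+ℓ ≤ 8, which leaves only (1,7,4).

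It follows that a 1 occurs next to a 9. The list in the lemma is closed under reversal, so we may assume that (1,9) occurs. The next gap is 2, 3 or 4.

If it is 4, it is followed by 1 and then 9. If it is 2 or 3, its sum with the following long gap is low by (a), and conclusions 3 and 2 determine the next three gaps. So the sequence contains one of

(9,4,1,9), (9,2,7,1,9), (9,3,6,1,9).

Each pattern has two adjacent j-sums equal to 5j−1, with union 5j+8. Here j = 3 for the first pattern and j = 4 for the others. Rule (R) with W = 5j forces n ≤ 5j.

Since n ≥ 14, n ≡ 4 (mod 5), and n is an initial partial sum of the pattern, we get n = 5j−1. The period is therefore (9,4,1), (9,2,7,1) or (9,3,6,1). ∎

## 6. No candidate is an open book for S³

Write Y(f) for the manifold with open book (F,f). Let λ be the Casson invariant, normalized so that +1-surgery on a trefoil has λ = 1. For f in the Torelli group of F, put

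Λ(f) = λ(Y(fh)).

Morita's formula [15, Theorem 4.3] implies that

B(f,f′) = Λ(ff′) − Λ(f) − Λ(f′)

is additive in each variable. The formula applies because F lies in the Heegaard surface of Y(h) = S³ formed by two pages. Both Λ and B are invariant under conjugation by h.

We need two values of Λ.

First, multiplying the monodromy by τᵏ performs −1/k surgery on the binding. The binding has the Alexander polynomial of T, whose second Conway coefficient is 3. Casson's surgery formula gives

Λ(fτᵏ) = Λ(f) − 3k. (3)

Second, c₅∪c₅′ is the positive (2,4) torus link, and each component has page framing −2. So Y(Ph) is surgery on this link with coefficients −3 and −1. Blowing down the −1-framed component gives +1-surgery on the right-handed trefoil. Hence Λ(P) = 1.

Put P_i = h⁻ⁱPhⁱ for i ∈ ℤ/10, and β(e) = B(P_i,P_{i+e}). We determine β from three relations.

* Since P_{i+5} = P_i⁻¹, we have β(e+5) = −β(e) and β(5) = −2.
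* Since P₀P_eh is conjugate to P_eP_{−1}h, we have β(e) = β(−1−e). Hence β(0) = β(9) = 2, β(4) = −2, β(2) = β(7) = 0, and β(1) = β(8) = −β(3) = −β(6).
* By (1), P₀P₆P₂P₈P₄ = τ⁻¹. Applying Λ gives 3 = 5 + 4β(6) + 3β(2) + 2β(8) + β(4) = 3 − 2β(1).

Therefore

β(0) = β(9) = 2, β(4) = β(5) = −2, and β = 0 elsewhere. (4)

Every sequence in Lemma 6 has n = 5r−1. So (2) can be rewritten as

w = P_{y₁}⋯P_{y_r}h, where y₁ = 0 and y_{i+1} = y_i + d_i − 5.

By additivity of B,

λ(Y(w)) = r + ∑_{i<j} β(y_j − y_i).

Using (4), we obtain the following table.

| gaps | (y₁,…,y_r) mod 10 | λ(Y(w)) |
|---|---|---|
| (4) | (0) | 1 |
| (1,8), (2,7), (3,6) | (0,6), (0,7), (0,8) | 2 |
| (1,9,4), (9,1,4) | (0,6,0), (0,4,0) | 3 |
| (1,9,2,7), (1,9,3,6) | (0,6,0,7), (0,6,0,8) | 4 |
| (9,1,7,2), (9,1,6,3) | (0,4,0,2), (0,4,0,1) | 4 |

In the last three rows, the only nonzero terms of the sum are one β(0) and one β(4), which cancel.

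Since Y(wτᵏ) = S³, equation (3) gives r = 3k. So r = 3 and k = 1. Using Q² = h¹⁰ = τ, the two remaining monodromies are

Qh⁻¹Qh⁻⁹Qh⁻⁴τ = (Qh⁻¹) Q (Qh⁻¹)⁻¹ h⁶,

Qh⁻⁹Qh⁻¹Qh⁻⁴τ = (Q⁻¹h) Q (Q⁻¹h)⁻¹ h⁶.

Each is a product of 10+24 = 34 right-handed twists along nonseparating curves. Such a factorization defines a Lefschetz fibration that is a Stein filling of the open book [16]. This filling has Euler characteristic χ(F)+34 = 31. But every Stein filling of S³ is diffeomorphic to the 4-ball [17].

This contradiction shows that T has no friend, which proves Theorem A. ∎

## 7. Consequence for the AKW theorem

*Proof of Corollary B.* Up to mirroring, the knots with at most five crossings are the unknot, 3₁, 4₁, 5₁ and 5₂. None has a friend, by [3], [4] and Theorem A. The knot 6₃ has a friend [2]. ∎

The AKW theorem is therefore equivalent to the following finite statement.

> Among knots with between 6 and 19 crossings, the only friends with c(K)+c(K′) ≤ 25 are (6₃, 19nh_78), up to order and mirroring.

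This is the part I have not reproved. For pairs of prime knots, it is the remaining computation of [1].

For composite knots, [1, §3] treats pairs of composite knots, and pairs whose prime member has at most 15 crossings. I could not find there the case of a composite knot with at most 9 crossings and a prime knot with 16 to 19 crossings. A complete verification of the finite statement must include that case.
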